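\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}[thm]{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\bbc}{\mathbb C}\newcommand{\bbr}{\mathbb R}
\newcommand{\bbq}{\mathbb Q}\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbp}{\mathbb P}\newcommand{\bbt}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\calp}{\mathcal P}\newcommand{\cals}{\mathcal S}
\newcommand{\calu}{\mathcal U}\newcommand{\calo}{\mathcal O}
\newcommand{\calx}{\mathcal X}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Bl}{Bl}\DeclareMathOperator{\sgn}{sgn}

\title{Degree halving and orderings of fields}
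\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mod $2$ cohomology ring of a conjugation space becomes that of its real
locus when all degrees are divided by two. By a theorem of Hausmann, Holm and
Puppe, this applies to every smooth projective real variety on which a split
torus acts with finitely many fixed points, all of them real. We prove a
converse in which no involution is assumed. A subfield $k$ of $\bbc$ can be
ordered if and only if, for every such variety over $k$, the halved ring is the
cohomology ring of some topological space. In particular, there are compact
K\"ahler manifolds with a Hamiltonian circle action with isolated fixed points
whose halved cohomology ring belongs to no space at all. The proof encodes
finite diagrams of varieties in the cohomology of a single blow-up and recovers
them with Lannes's functor $\mathrm T$. The ordering is then read off from
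paths in a homotopy-theoretic substitute for the real flag threefold.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, cohomology has coefficients in $\bbz_2=\bbz/2$. The rings
$H^*(\bbc P^n)$ and $H^*(\bbr P^n)$ differ only by a factor of two in the
grading. The same holds for complex and real Grassmannians and flag manifolds
\cite{BH}, and for toric manifolds \cite{DJ}. Let $X$ be a space without odd
cohomology. Call a space $Y$ a {\it half} of $X$ if there is an isomorphism of
graded rings
$$
H^{2*}(X)\approx H^*(Y).
$$
We ask for no map between $X$ and $Y$, and for no finiteness property of $Y$.

Hausmann, Holm and Puppe \cite{HHP} explained the classical halves by the
presence of an involution. They introduced {\it conjugation spaces} and proved
that the fixed point set of a conjugation space is a half of it. One of their
main theorems concerns a compact symplectic manifold $M$ with a Hamiltonian
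action of a torus $T$ and a compatible anti-symplectic involution: if $M^T$ is
a conjugation space, for instance a finite set with the trivial involution,
then so is $M$ \cite[Theorem 8.3]{HHP}.

Later work has made this explanation more precise. The halving isomorphism
respects Steenrod squares \cite{FP}, and for real varieties it is described by
the Borel--Haefliger cycle classes \cite{vH}. Conjugation spaces have been
characterized by a purity condition in equivariant stable homotopy \cite{PRS},
and many new ones have been constructed \cite{Ol,KR}. Obstructions are known to
{\it doubling} a given space or module \cite{PS,BB}; for example, the Cayley
plane is not a real locus, by the Hopf invariant one theorem.

This paper is about the opposite direction. Is a real structure only a
convenient way to find a half, or is it the reason why halves exist? We show
that it is the reason, in the following sense.

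Let $k$ be a field. A {\it split variety} over $k$ is a smooth, projective,
geometrically connected $k$-variety with an action of a split torus whose fixed
points are finite in number and $k$-rational. If $k\subset\bbc$, the complex
points of a split variety form a compact K\"ahler manifold with a Hamiltonian
torus action with isolated fixed points. Recall that $k$ is {\it formally real}
if it admits an ordering. By the Artin--Schreier theorem, this happens exactly
when $-1$ is not a sum of squares in $k$.

\begin{Theorem}\label{main}
For a subfield $k$ of $\bbc$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The field $k$ is formally real.
\item[(ii)] For every split variety $X$ over $k$, the ring $H^*(X(\bbc))$ is
the cohomology ring of a closed manifold with a smooth conjugation.
\item[(iii)] For every split variety $X$ over $k$, the space $X(\bbc)$ has a
half.
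\end{enumerate}
If $k$ is not formally real, a variety violating {\rm (iii)} can be chosen with
cohomology ring generated in degree $2$.
\end{Theorem}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow quickly from
\cite{HHP}. The new assertion is (iii)$\Rightarrow$(i). Its hypothesis provides
one space for each variety, and these spaces are unrelated to each other. Its
conclusion is an ordering of $k$. Taking $k=\bbq(\sqrt{-1})$, we obtain a
Hamiltonian circle manifold with isolated fixed points which has no half
(Corollary~\ref{corham}). Thus the involution in \cite[Theorem 8.3]{HHP} cannot
be dispensed with, even if one wants only an abstract ring isomorphism. The
theorem can also be stated without reference to $\bbc$, as a characterization
of formally real fields by the realizability of Chow rings
(Corollary~\ref{corchow}).

The proof has two parts. In Sections~\ref{Sreal} and~\ref{Sblow} we show that
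if split varieties have halves one at a time, then suitable finite
{\it diagrams} of them have halves, equivariantly and compatibly with
composition. A diagram is encoded by iterated blow-ups along centres of large
codimension. In the limit, the cohomology ring of the blow-up resembles a face
ring, and Lannes's theory \cite{La} takes apart any space that realizes it.

In Sections~\ref{Sflag} and~\ref{Sord} we apply this to the variety $F$ of
flags in $k^3$ and to the closures of its generic torus orbits. Each closure is
bounded by the same hexagon of rational curves, and in a half of $F$ this
hexagon gives a word of length six in the quaternion group. Comparing these
words produces a homomorphism $\chi\colon k^*\to\bbz_2$ with $\chi(-1)=1$ and
$\chi(x)\chi(1-x)=0$. Its kernel is the set of positive elements of an
ordering.

Two ideas in the second part have precedents. The parity count in
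Lemma~\ref{quat} is that of the Mermin--Peres square \cite{Me}. That the
Steinberg relation is governed by a central extension is familiar from
Matsumoto's theorem \cite{Ma}, and from the two-step nilpotent obstructions to
real points studied by Wickelgren \cite{Wi}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{Sprel}

\subsection{Halved rings}
Fix $k\subset\bbc$. Varieties, morphisms and line bundles are defined over $k$,
and tori are split. For a split variety $X$ with an action of a torus $T$, we
write
$$
A^n(X)=H^{2n}(X(\bbc)),\qquad A^n_T(X)=H^{2n}_T(X(\bbc)).
$$
By the Bia{\l}ynicki-Birula decomposition \cite{Bi}, the odd cohomology of
$X(\bbc)$ vanishes. Hence $A_T(X)$ is a free module over $A_T(pt)$.

By an {\it algebra} we mean a commutative graded $\bbz_2$-algebra generated by
finitely many elements of degree one. An algebra has at most one structure of
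unstable algebra over the Steenrod algebra, because $Sq(u)=u+u^2$ in degree
one. For the same reason, a graded ring homomorphism between two algebras
having such a structure commutes with the Steenrod squares.

In Sections~\ref{Sblow} and~\ref{Sflag} we use the following hypothesis on $k$.
\begin{enumerate}
\item[(H)] {\it If $X$ is a split variety and $A(X)$ is generated in degree
one, then $X(\bbc)$ has a half.}
\end{enumerate}

\subsection{Profinite spaces}\label{profin}
A space is {\it $2$-finite} if it has finitely many components and finitely
many non-trivial homotopy groups, each a finite $2$-group. Let $\cals$ be the
$\infty$-category of pro-objects in $2$-finite spaces; see \cite{Mo} and
\cite[\S 3]{Lu}. An object $Y$ of $\cals$ is the same thing as a functor
$Z\mapsto\Map(Y,Z)$, from $2$-finite spaces to spaces, which preserves finite
homotopy limits. Its cohomology is $H^n(Y)=\pi_0\Map(Y,K(\bbz_2,n))$.

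The category $\cals$ has limits and colimits. The K\"unneth formula, the
Mayer--Vietoris sequence of a pushout and the Gysin sequence of a double cover
hold in it. A map inducing an isomorphism in cohomology is an equivalence.

Each $Y\in\cals$ has an underlying space $|Y|=\Map(pt,Y)$. If $H^0(Y)=\bbz_2$,
then $|Y|$ is connected, $\pi_1|Y|$ is a pro-$2$-group, and the continuous
homomorphisms $\pi_1|Y|\to\bbz_2$ form the group $H^1(Y)$.

\subsection{Lannes's theory}\label{lannes}
Let $U$ be an elementary abelian $2$-group. We use three known facts. The
geometric statements hold for $2$-finite spaces and pass to $\cals$ by taking
direct limits in cohomology \cite{La,Mo}.

\begin{enumerate}
\item[(L1)] The functor $\mathrm T_U$ is exact and commutes with tensor
products, and $H^*\Map(BU,Y)=\mathrm T_UH^*(Y)$ for $Y\in\cals$. If $R=H^*(Y)$
is finitely generated, the components of $\Map(BU,Y)$ correspond to the
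finitely many maps of unstable algebras $\varphi\colon R\to H^*(BU)$. We write
$\mathrm T_U(-;\varphi)$ for the corresponding summand of $\mathrm T_U$ on
unstable $R$-modules. \cite{La,Mo}

\item[(L2)] If $R$ is a connected, finitely generated unstable algebra and
$\varphi$ vanishes in positive degrees, the natural map
$R\to\mathrm T_U(R;\varphi)$ is an isomorphism \cite{DW}. The same is true for
$R=H^*(BU)$ and $\varphi=\mathrm{id}$ \cite{La}.

\item[(L3)] For $Y\to BU$ in $\cals$, the cohomology of the object of sections
is $\Fix_UH^*(Y)$, where $\Fix_U$ is a functor on unstable algebras over
$H^*(BU)$. For a finite $U$-complex $K$ one has $\Fix_UH^*_U(K)=H^*(K^U)$. In
both cases, restriction to the fixed points is given by the same natural
transformation $M\to\Fix_UM$. \cite[Chapter 4]{La}
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Realization properties}\label{Sreal}

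From now on, $\calp$ denotes a finite poset with a greatest element $\top$. A
{\it diagram of algebras} $R$ on $\calp$ consists of algebras $R(x)$ and
compatible homomorphisms $R(x')\to R(x)$ for $x\le x'$. A {\it realization} of
$R$ is a functor $Y\colon\calp\to\cals$ together with an isomorphism of
diagrams of rings $H^*(Y)\approx R$.

\subsection{Limits}
Fix a non-principal ultrafilter $\calu$ on the positive integers. Let
$(R_N)_{N\geq1}$ be algebras for which $\dim R_N^1$ is bounded. Their
{\it limit} is their ultraproduct, formed degree by degree. It is again an
algebra. Limits of diagrams are defined in the same way.

\begin{Lemma}\label{ultra}
If each $R_N$ is the cohomology ring of a space $Y_N$, then the limit of the
$R_N$ is the cohomology ring of an object of $\cals$.
\end{Lemma}

\begin{proof}
We may assume that the $Y_N$ are CW-complexes. The functor
$$
Z\longmapsto \mathop{\rm colim}_{J\in\calu}\ \prod_{N\in J}\Map(Y_N,Z)
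$$
preserves finite homotopy limits, since the colimit is filtered. It therefore
defines an object of $\cals$. The $n$th cohomology group of this object is the
ultraproduct of the groups $H^n(Y_N)$, compatibly with products.
\end{proof}

\subsection{Removing a variable}

\begin{Lemma}[Separation lemma]\label{sep}
Let $H$ be a diagram of non-zero algebras on $\calp$, and let $I\subset H$ be a
subdiagram of homogeneous ideals, the case $I(x)=H(x)$ being allowed. Let $e$
be a variable of degree one, and let $Y$ be a realization of
$$
R=H[e]/(eI).
$$
Then there are functors $Y_0,Y_1\colon\calp\to\cals$ and natural maps
$Y_1\to Y_0\leftarrow Y$ which induce the obvious homomorphisms
$H/I\leftarrow H\to R$.
\end{Lemma}

\begin{proof}
In $R(x)$, the ideal $(e)$ and the annihilator of $e$ are stable under the
Steenrod squares. Hence $H(x)$, $(H/I)(x)$ and $(H/I)(x)[e]$ are unstable
algebras, and
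\begin{equation}\label{ses}
0\to R\to H\oplus (H/I)[e]\to H/I\to 0
\end{equation}
is an exact sequence of unstable $R$-modules.

Let $C$ be the group of order two. If $I(x)\ne H(x)$, let
$\varphi\colon R(x)\to H^*(BC)$ send $e$ to the generator and $H^1(x)$ to zero,
and let $Y'(x)$ be the corresponding component of $\Map(BC,Y(x))$. If
$I(x)=H(x)$, put $Y'(x)=\emptyset$. This defines a subfunctor $Y'$ of
$\Map(BC,Y)$.

Apply $\mathrm T_C(-;\varphi)$ to \eqref{ses}. The terms $H$ and $H/I$ give
zero, since $\varphi$ does not factor through these algebras. The term
$(H/I)\otimes\bbz_2[e]$ is unchanged, by (L2). So, by (L1), evaluation at the
base point $Y'\to Y$ induces the projection $R\to(H/I)[e]$.

Choose a map $Y(\top)\to BC$ representing $e$. It gives a natural map from $Y'$
to the identity component of $\Map(BC,BC)$. This map is equivariant for the
group $BC$, acting by translation on the source, and its target is a
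$BC$-torsor. Let $Y_1$ be the fibre over the identity. Then
$Y'\simeq Y_1\times BC$, naturally on $\calp$, and the resulting map
$Y_1\times BC\to Y$ is evaluation. It pulls a class $u\in R^1$ back to
$u|_{Y_1}+\varphi(u)$. In particular, the degree one elements of $H/I$ lie in
$H^*(Y_1)\subset H^*(Y')$. They generate $H/I$, so a comparison of dimensions
gives $H^*(Y_1)=H/I$.

Let $Y_0$ be the pushout of $Y_1\leftarrow Y_1\times BC\to Y$. The homomorphism
$R\to(H/I)[e]$ is onto. Hence the Mayer--Vietoris sequence identifies
$H^*(Y_0)$ with the inverse image of $H/I$ in $R$, which is $H$.
\end{proof}

The case $I=0$ will be used separately.

\begin{Corollary}\label{free}
If $Y$ realizes $H[h]$, with $h$ of degree one, then there are a realization
$Y_0$ of $H$ and a natural map $Y\to Y_0$ inducing the inclusion
$H\subset H[h]$. \qed
\end{Corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
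\section{Halves of diagrams}\label{Sblow}

\subsection{Arrangements}
A linearized ample line bundle on a split variety is {\it separating} if its
weights at the fixed points are pairwise distinct.

\begin{Definition}\label{arr}
An {\it arrangement} on $\calp$ consists of a split variety $Z=Z_\top$, with
torus $\bbt$, and of smooth, geometrically connected, invariant closed
subvarieties $Z_x$ ($x\in\calp$), with $Z_x\subset Z_{x'}$ for $x\le x'$. We
require that
\begin{enumerate}
\item[(a)] $Z$ has a separating line bundle;
\item[(b)] at each fixed point of each $Z_x$, the weights of the normal space
of $Z_x$ in $Z$ are pairwise distinct;
\item[(c)] each ring $A(Z_x)$ is generated by first Chern classes of linearized
line bundles.
\end{enumerate}
Nothing is required of the intersections of the $Z_x$.
\end{Definition}

A sequence $(Z^N)_{N\ge1}$ of arrangements on $\calp$ is {\it bounded} if the
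numbers $\dim A^1(Z^N_x)$ are bounded. The torus may depend on $N$. We write
$A(Z^\infty)$ for the limit of the diagrams $x\mapsto A(Z^N_x)$.

\begin{Proposition}\label{arrprop}
Assume {\rm (H)}. Then $A(Z^\infty)$ has a realization for every bounded
sequence of arrangements.
\end{Proposition}

\begin{proof}
We use induction on the size of $\calp$. For $\calp=\{\top\}$, the assertion is
(H) together with Lemma~\ref{ultra}. Otherwise, let $0$ be a minimal element of
$\calp$. Fix an integer $m\ge1$ with $m\geq\dim A^1(Z^N_0)$ for all $N$. We
shall construct a bounded sequence of arrangements $\tilde Z^N$ on
$\calp\setminus\{0\}$. During the construction we fix $N$ and omit it from the
notation.

\smallskip
{\it The centre.} Choose very ample separating line bundles $L_1,\dots,L_m$ on
$Z_0$ whose classes span $A^1(Z_0)$. They exist by (a) and (c): multiply a set
of generators by a high even power of a separating bundle. For each $r$ and
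each fixed point $p\in Z_0$, choose an eigensection $s_{r,p}$ of $L_r$ which
does not vanish at $p$. For given $r$, these sections have distinct weights,
and $s_{r,p}$ vanishes at the other fixed points. They have no common zero, by
Borel's fixed point theorem. So, for an odd integer $n_r$, the sections
$s_{r,p}^{n_r}$ define an equivariant morphism $f_r\colon Z_0\to\bbp(U_r)$.
Here $U_r$ has distinct weights, and the hyperplane class pulls back to
$c_1(L_r)\in A^1(Z_0)$.

Let $W_r=k^N$. Enlarge $\bbt$ by a factor $\Gm^{mN}$ which acts diagonally on
$\bigoplus W_r$ and trivially on $Z$ and on the $U_r$. Put
$$
\bbp=\prod_{r=1}^m\bbp(U_r\oplus W_r),\qquad
\bbp'=\prod_{r=1}^m\bbp(W_r)\subset\bbp .
$$
Let $\Gamma\subset Z_0\times\bbp$ be the graph of $f=(f_1,\dots,f_m)$. It is
invariant and disjoint from $Z\times\bbp'$.

At a fixed point $(p,f(p))$, the normal weights of $\Gamma$ in $Z\times\bbp$
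are those of $Z_0$ in $Z$ together with those of $T_{f(p)}\bbp$. The latter are
of two kinds. Those coming from $U_r$ are $n_r$ times a list of distinct
non-zero characters. Those coming from the $W_r$ each involve a different one
of the new characters. Choosing $1\ll n_1\ll\dots\ll n_m$, we arrange that
\begin{equation}\label{distinct}
\text{the normal weights of $\Gamma$ in $Z\times\bbp$ are pairwise distinct at
each fixed point.}
\end{equation}

\smallskip
{\it The new arrangement.} For $x\ne0$, define
$$
\tilde Z_x=\begin{cases}
\Bl_\Gamma(Z_x\times\bbp)&\text{if } x>0,\\
Z_x\times\bbp'&\text{otherwise.}\end{cases}
$$
These are smooth invariant subvarieties of $\tilde Z=\Bl_\Gamma(Z\times\bbp)$,
and they are nested as required. The variety $Z\times\bbp$ is split. By
\eqref{distinct}, so is $\tilde Z$.

A product of suitable powers of separating bundles on the factors is a
separating bundle $L$ on $Z\times\bbp$. Let $E$ be the exceptional divisor. By
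\eqref{distinct} again, $L^n(-E)$ is separating for large $n$. This proves (a).

For $x>0$, the normal bundle of $\tilde Z_x$ is the pull-back of that of $Z_x$,
tensored with $\calo(-E)$. Its weights at a fixed point are therefore the old
ones, all shifted by the same character. For the other $x$, one adds to the old
weights those of the normal space of $\bbp'$ in $\bbp$. These are pairwise
distinct and involve the new characters. This proves (b).

Let $h_1,\dots,h_m$ be the hyperplane classes of $\bbp$, and let $e$ be the
class of $E$. For $x>0$, the restriction $A(Z_x\times\bbp)\to A(\Gamma)$ is
onto, because $h_r$ restricts to $c_1(L_r)$. The blow-up formula
\cite[Appendix]{Ke} then presents $A(\tilde Z_x)$ as the quotient of
$A(Z_x\times\bbp)[e]$ by $e$ times the kernel of this restriction and by one
further relation. The degree of that relation is the codimension of $\Gamma$,
which is at least $N$. This proves (c), and it shows that the new sequence is
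bounded.

\smallskip
{\it The limit.} Put $H(x)=A(Z_x^\infty)[h_1,\dots,h_m]$ for $x\neq 0$. For
$x>0$, let $I(x)$ be the kernel of the surjection $H(x)\to A(Z_0^\infty)$ given
by restriction to $\Gamma$. For the other $x$, let $I(x)=H(x)$. The description
above gives
$$
A(\tilde Z^\infty)=H[e]/(eI).
$$
By induction, this diagram has a realization on $\calp\setminus\{0\}$.
Lemma~\ref{sep} provides a natural map $Y_1\to Y_0$ inducing $H\to H/I$.
Applying Corollary~\ref{free} $m$ times, we get a natural map $Y_0\to Y$, where
$Y$ realizes $A(Z^\infty)$ on $\calp\setminus\{0\}$.

For $x>0$ we have $H^*(Y_1(x))=A(Z_0^\infty)$, and all the maps between these
objects $Y_1(x)$ are equivalences. The poset $\{x>0\}$ has a greatest element,
so its nerve is contractible. Hence $Y(0):=\lim_{x>0}Y_1(x)$ is equivalent to
each of them. The maps $Y(0)\to Y_1(x)\to Y(x)$ form a cone over
$Y|_{\{x>0\}}$, and they induce the restrictions
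$A(Z_x^\infty)\to A(Z_0^\infty)$. As $0$ is minimal, this cone extends $Y$ to a
realization on $\calp$.
\end{proof}

\subsection{Diagrams of embeddings}
Let $T=\Gm^2$, and let $V\approx\bbz_2^2$ be its subgroup of elements of order
at most two. We identify $A_T(pt)$ with $H^*(BV)$ by restricting characters.
Call a $T$-variety $S$ {\it regular} if
\begin{itemize}
\item it is split for the action of $T$ and has a separating line bundle;
\item its tangent weights at each fixed point are pairwise distinct;
\item $A(S)$ is generated by classes of linearized line bundles.
\end{itemize}

\begin{Lemma}\label{multfree}
A regular $T$-variety $S$ has an equivariant closed embedding in $\bbp(U_S)$,
for some representation $U_S$ with pairwise distinct weights.
\end{Lemma}

\begin{proof}
Take a very ample power of a separating bundle. For each fixed point $p$,
choose an eigensection which does not vanish at $p$. Choose also eigensections
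vanishing at $p$ whose differentials form a basis of the cotangent space. If
the power is high enough, all the chosen sections have distinct weights. They
separate every $T$-invariant subscheme of length two. The subschemes of length
two which they fail to separate form a closed invariant subset of the Hilbert
scheme. This subset has no fixed point, so it is empty by Borel's theorem.
\end{proof}

A {\it diagram of embeddings} consists of three finite sets. The
{\it vertices} are regular $T$-varieties. The {\it arrows} are equivariant
closed embeddings between distinct vertices; several arrows may have the same
source and target. The {\it triangles} are relations $f''=f'\circ f$ between
arrows, each involving three distinct vertices.

\begin{Proposition}\label{diagprop}
Assume {\rm (H)}, and let a diagram of embeddings be given. Then there are
objects $Y_S\to BV$ of $\cals$ for the vertices $S$, and maps
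$Y_f\colon Y_S\to Y_{S'}$ over $BV$ for the arrows $f\colon S\to S'$, such that
\begin{enumerate}
\item[(i)] $H^*(Y_S)=A_T(S)$ as algebras over $H^*(BV)$, and $Y_f$ induces
$f^*$;
\item[(ii)] for each triangle, $Y_{f''}$ and $Y_{f'}\circ Y_f$ are homotopic
over $BV$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Call the vertices, arrows and triangles {\it simplices}. Write $y\le x$ when
$x$ is a face of $y$, and adjoin a greatest element $\top$ to obtain a poset
$\calp$. For a simplex $y$, let $S_y$ be its first vertex, and let $U_y$ be the
representation attached by Lemma~\ref{multfree} to its last vertex. If
$y\le x$, then $S_x$ is a vertex of $y$. So the arrows of $y$ give closed
embeddings
$$
S_y\to S_x\qquad\text{and}\qquad \iota_{xy}\colon S_x\to\bbp(U_y).
$$

Let $W_y=k^N$ for each simplex $y$, and let a torus $T'$ act on $\bigoplus W_y$
by independent characters. The representation $R=\bigoplus_yW_y\otimes U_y$ of
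$T\times T'$ has distinct weights. Over $S_x$, consider the subbundle
$$
E_x=\bigoplus_{y\le x}W_y\otimes\iota_{xy}^*\calo(-1)
$$
of the trivial bundle with fibre $R$. The projection $\bbp(E_x)\to\bbp(R)$ is a
closed embedding. Indeed, where a component in some copy of $U_y$ is non-zero,
projecting to $\bbp(U_y)$ recovers the point of $S_x$. For $y\le x$, we have
$\bbp(E_y)\subset\bbp(E_x)$, and this inclusion covers $S_y\to S_x$; here we
use the relations given by the triangles.

Let $T$ act freely on $G_N=(\mathbb A^{N+1}\setminus0)^2$, with quotient
$(\bbp^N)^2$, and put
$$
Z^N=\bbp(R)\times_TG_N,\qquad Z^N_x=\bbp(E_x)\times_TG_N .
$$
The torus $T'\times\Gm^{2N+2}$ acts on these varieties. Over a fixed point of
$(\bbp^N)^2$, it acts on the fibre $\bbp(R)$ through a surjection onto
$T\times T'$. Hence $Z^N$ is split and has pairwise distinct tangent weights at
each fixed point. The bundle $\calo(1)$, twisted by a high power of
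$\calo(1,1)$ from the base, is separating. So the $Z^N_x$ form a bounded
sequence of arrangements.

The rank of $E_x$ is at least $N$. With $h=c_1(\calo(1))$ and $S_\top=pt$, the
limit diagram is therefore
$$
A(Z_x^\infty)=A_T(S_x)[h].
$$
Proposition~\ref{arrprop} and Corollary~\ref{free} give a realization $Y$ of
the diagram $x\mapsto A_T(S_x)$. Choose a map $Y(\top)\to BV$ inducing the
identity in cohomology. Then $Y$ is a diagram over $BV$.

For a vertex $S$, put $Y_S=Y(S)$. For an arrow $f\colon S\to S'$, there are
maps $Y(S)\leftarrow Y(f)\to Y(S')$, and the first is an equivalence. Inverting
it defines $Y_f$. For a triangle $\tau$ with first vertex $S$, both maps in
(ii) become homotopic over $BV$ to the structure map from $Y(\tau)$ to the last
vertex after composition with the equivalence $Y(\tau)\to Y(S)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
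\section{The flag threefold}\label{Sflag}

\subsection{The varieties}\label{vars}
Indices are now read modulo $3$. Whenever an index $l$ is given, we put $i=l+1$
and $j=l+2$. Identify $T$ with the diagonal torus of $SL_3$. Then
$V=\{1,v_1,v_2,v_3\}$, where $v_l$ has entry $1$ in position $l$ and $-1$ in
the other two.

Let $t\in T$ act on $\bbp^2\times\bbp^2$ by $(p,q)\mapsto(tp,t^{-1}q)$. Let
$L_l$ be the projective line with coordinates $z=(z_i:z_j)$ and action
$z\mapsto(t_iz_i:t_jz_j)$. Besides the $L_l$, we use the varieties
\begin{align*}
F&=\{p_1q_1+p_2q_2+p_3q_3=0\},&
B&=\{p_1q_1=p_2q_2=p_3q_3\},\\
S_l&=F\cap\{p_l=0\},&
S'_l&=F\cap\{q_l=0\},
\end{align*}
and
$$
M_l=\{(z,p,q)\in L_l\times\bbp^2\times\bbp^2\ \mid\
p_iz_j=p_jz_i,\ \ z_iq_i+z_jq_j=0\}.
$$
Thus $F$ is the flag threefold, $B$ is the toric del Pezzo surface of degree
six, $S_l$ and $S'_l$ are Hirzebruch surfaces, and $M_l$ is a
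$\bbp^1\times\bbp^1$-bundle over $L_l$. At each fixed point of each of these
varieties, the tangent weights are distinct roots of $SL_3$. All of them are
regular, and all are defined over $\bbq$.

The varieties $F$ and $B$ have the same six fixed points $(e_a,e_b)$, $a\ne b$.
For $a,b\in k^*$, define equivariant embeddings of $L_l$ in $F$ by the
following formulas, in which coordinates are listed in the order $i,j,l$:
\begin{align*}
P_l^a(z)&=\big((az_i:z_j:0),\,(0:0:1)\big),\\
Q_l^b(z)&=\big((0:0:1),\,(bz_j:z_i:0)\big),\\
D_l(z)&=\big((z_i:z_j:0),\,(-z_j:z_i:0)\big).
\end{align*}
We denote the images by $P_l$, $Q_l$ and $D_l$. The curves
$P_1,Q_2,P_3,Q_1,P_2,Q_3$ form a hexagon, which is the toric boundary of $B$.
The toric boundary of $S_l$ consists of $P_l,Q_i,Q_j,D_l$, and that of $S_l'$
consists of $Q_l,P_i,P_j,D_l$.

The projection of $M_l$ onto $\{p_iq_i+p_jq_j=0\}\subset\bbp^2\times\bbp^2$ is
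an isomorphism away from the point $(e_l,e_l)$. Hence $S_l$, $S_l'$, the
hexagon and $D_l$ lift uniquely to $M_l$. We keep the same names for the
embeddings of the lines in any of our varieties which contains their image.

For $\alpha\in(k^*)^3$, define $\partial\alpha\in(k^*)^3$ by
$(\partial\alpha)_l=\alpha_i/\alpha_j$. For $\alpha,\beta\in(k^*)^3$, consider
the equivariant map $m_{\alpha\beta}(p,q)=(\alpha p,\beta q)$. It satisfies
\begin{equation}\label{edges}
m_{\alpha\beta}\circ P_l^1=P_l^{(\partial\alpha)_l},\qquad
m_{\alpha\beta}\circ Q_l^1=Q_l^{(\partial\beta)_l}.
\end{equation}
If $\sum\alpha_l\beta_l=0$, it embeds $B$ in $F$. If
$\alpha_i\beta_i+\alpha_j\beta_j=0$, it lifts to an embedding of $B$ in $M_l$.

In the next two subsections we assume (H) and fix a diagram of embeddings. Its
vertices are all the varieties above. Its arrows are the inclusions of $S_l$
and $S'_l$ in $F$ and $M_l$, the maps $P_l^1$, $Q_l^1$ and $D_l$, and finitely
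many of the other embeddings just described. We take the set of arrows to be
closed under composition, and all the resulting relations to be triangles.
Let $Y_S$ and $Y_f$ be given by Proposition~\ref{diagprop}.

\subsection{Paths between fixed points}
Paths are composed from left to right.

\begin{Lemma}\label{groupoid}
For each vertex $S$ there is a connected groupoid $\Pi_S$ with set of objects
$S^T$, on which $V$ acts fixing the objects. For each arrow $f$ there is an
equivariant functor $f_*$ which agrees with $f$ on objects. These have the
following properties.
\begin{enumerate}
\item[(i)] The group of loops $\pi$ at an object of $\Pi_S$ is a
pro-$2$-group, and its continuous homomorphisms to $\bbz_2$ form the group
$A^1(S)$. The functors $f_*$ are continuous and induce $f^*$ on $A^1$.
\item[(ii)] $(f'\circ f)_*=f'_*\circ f_*$.
\item[(iii)] The element $v_l$ acts trivially on $\Pi_{L_l}$.
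\item[(iv)] $\pi\rtimes V=\pi_1|Y_S|$, and the section $BV\to Y_S$ given by an
object $w$ induces the restriction $A_T(S)\to A_T(w)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\bar Y_S$ be the fibre of $Y_S\to BV$. Since $A_T(S)$ is free over
$H^*(BV)$, the Gysin sequence shows that the restriction of $Y_S$ to $BU$, for
a subgroup $U\subset V$, has cohomology $A_T(S)\otimes_{H^*(BV)}H^*(BU)$. In
particular, $H^*(\bar Y_S)=A(S)$.

Although the arrows need not be real, the variety $S$ is defined over $\bbq$.
By \cite[Corollary 8.5]{HHP}, we have $A_T(S)\approx H^*_V(S(\bbr))$. So (L3)
shows that the object of sections of $Y_S$ over $BU$ has the cohomology of
$S(\bbr)^U$.

No root is trivial on $V$. Every component of $S^V$ contains a point of $S^T$,
so $S^V=S^T$. Hence the space of sections of $Y_S\to BV$ is homotopy discrete,
with one component for each $w\in S^T$. That component is characterized by the
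homomorphism $A_T(S)\to H^*(BV)$ which it induces, namely restriction to $w$.
Thus $Y_f$ sends the component $w$ to the component $f(w)$.

Let $\Omega_S$ be the space of all maps from $EV$ to the $V$-cover of $|Y_S|$,
with the conjugation action of $V$. It is weakly equivalent to $|\bar Y_S|$,
and $\Omega_S^U$ is the space of sections over $BU$. Let $\Pi_S$ be its
fundamental groupoid, based at one point in each component of $\Omega_S^V$.
These components are weakly contractible. Therefore a map over $BV$ induces a
well-defined equivariant functor, which depends only on the homotopy class of
the map over $BV$. This gives (i), (ii) and (iv).

Finally, $v_l$ acts trivially on $L_l(\bbr)$. By (L3), the inclusion
$\Omega_{L_l}^{\langle v_l\rangle}\subset\Omega_{L_l}$ is then a weak
equivalence, which gives (iii).
\end{proof}

We shall write $f\gamma$ for $f_*(\gamma)$.

\subsection{The quaternion group}
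Let $y_1,y_2,y_3$ be the classes of the successive quotients of the
tautological flag on $F$, and put $\xi=y_1$ and $\eta=y_3$. In $A^1(F)$, the
classes $\xi$ and $\eta$ are pulled back from the first and the second factor
$\bbp^2$, and $y_2=\xi+\eta$. Index the fixed points by permutations $w$, so
that the equivariant class $y_r$ restricts at $w$ to the character $t_{w(r)}$.
For given $r$ and $l$, there are two permutations with $w(r)=l$. They are the
fixed points of $Q_l$, $D_l$ or $P_l$, according as $r=1$, $2$ or $3$.

Let $Q_8=\{\pm1,\pm u_1,\pm u_2,\pm u_3\}$ be the quaternion group, with
$u_1u_2u_3=-1$. We also write $y_r\colon Q_8\to\bbz_2$ for the non-trivial
homomorphism which kills $u_r$, and again $\xi=y_1$, $\eta=y_3$. Thus
\begin{equation}\label{conj}
g\,u_r\,g^{-1}=(-1)^{y_r(g)}u_r\qquad(g\in Q_8).
\end{equation}

\begin{Lemma}\label{quat}
There are a continuous functor $\rho\colon\Pi_F\to Q_8$ and elements
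$n_{rl}\in\bbz_2$ with the following properties.
\begin{enumerate}
\item[(i)] On loops, $y_r\circ\rho$ is the class $y_r\in A^1(F)$.
\item[(ii)] If a path $\delta$ joins the two points with $w(r)=l$ and is fixed
by $v_l$, then $y_r(\rho(\delta))=n_{rl}$.
\item[(iii)] $\sum_{r,l}n_{rl}=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In $A_T(F)$ we have $\prod(1+y_r)=\prod(1+t_r)$, and $\sum t_r=0$. In degree
two, this gives
\begin{equation}\label{quadrel}
(y_1^2+y_1y_3+y_3^2)+(t_1^2+t_1t_3+t_3^2)=0 .
\end{equation}
The form $y_1^2+y_1y_3+y_3^2$ is the class of the central extension $Q_8$ of
$\bbz_2^2$. So the left side of \eqref{quadrel} is pulled back from the class
of the central extension
$$
G=(Q_8\times Q_8)/\langle(-1,-1)\rangle\longrightarrow (Q_8/\{\pm1\})\times V,
$$
where $u_l$ in the second factor maps to $v_l$. Hence the map from $Y_F$ to
$B((Q_8/\{\pm1\})\times V)$ given by the classes $y$ and $t$ lifts to $BG$. We
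obtain a continuous homomorphism $\rho\colon\pi\rtimes V\to G$, where $\pi$ is
the group of loops at a chosen object $w_0$. It sends $\pi$ into the first
factor $Q_8$.

Choose paths $c_w$ from $w_0$ to $w$. For a path $\delta$ from $w$ to $w'$, put
$g_\delta=c_w\,\delta\,c_{w'}^{-1}\in\pi$ and $\rho(\delta)=\rho(g_\delta)$.
This defines a functor satisfying (i).

Transporting along $c_w$ the section given by $w$, we get a homomorphism
$$
s_w\colon V\to\pi\rtimes V,\qquad s_w(v)=\big(c_w\,v(c_w)^{-1},\,v\big).
$$
If $w(r)=l$, then $y_r$ restricts at $w$ to the character $t_l$, which is
trivial on $v_l$, while the other two classes $y$ restrict to characters which
are not. By Lemma~\ref{groupoid}(iv), it follows that
$$
\rho(s_w(v_l))=\varepsilon_{w,l}\,[u_r,u_l]
$$
for some sign $\varepsilon_{w,l}$. Now $v_1v_2v_3=1$, while $u_1u_2u_3=-1$ and
$u_{w^{-1}(1)}u_{w^{-1}(2)}u_{w^{-1}(3)}=-\sgn w$. Therefore
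\begin{equation}\label{signs}
\varepsilon_{w,1}\,\varepsilon_{w,2}\,\varepsilon_{w,3}=\sgn w .
\end{equation}

Let $w$ and $w'$ be the two permutations sending $r$ to $l$, and define
$n_{rl}$ by $(-1)^{n_{rl}}=\varepsilon_{w,l}\,\varepsilon_{w',l}$. If a path
$\delta$ from $w$ to $w'$ is fixed by $v_l$, then
$g_\delta\,s_{w'}(v_l)\,g_\delta^{-1}=s_w(v_l)$. Applying $\rho$ and using
\eqref{conj} gives (ii). Multiplying the six equations \eqref{signs} gives
$(-1)^{\sum n_{rl}}=(-1)^3$, which is (iii).
\end{proof}

\subsection{The hexagon relations}
Given functions $\phi_l,\psi_l\colon k^*\to Q_8$ and $a,b\in(k^*)^3$, put
$$
\Lambda(a,b)=\phi_1(a_1)\,\psi_2(b_2)\,\phi_3(a_3)\,
\psi_1(b_1)\,\phi_2(a_2)\,\psi_3(b_3)\in Q_8 .
$$
Products and inverses of triples are taken coordinate by coordinate.

\begin{Proposition}\label{hexagon}
Assume {\rm (H)}. Then there are functions $\phi_l,\psi_l\colon k^*\to Q_8$ and
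a sign $\varepsilon$ such that
\begin{enumerate}
\item[(R1)] the functions $\eta\circ\phi_l$ and $\xi\circ\psi_l$ are constant;
\item[(R2)] $\Lambda(\partial\alpha,\partial\beta)=\varepsilon$ for all
$\alpha,\beta\in(k^*)^3$ with $\sum\alpha_l\beta_l=0$;
\item[(R3)] $(\xi+\eta)\big(\Lambda(a,-a^{-1})\big)=1$ for all $a\in(k^*)^3$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The set of all $(\phi,\psi,\varepsilon)$ satisfying (R1) is compact in the
product topology. Each instance of (R2) or (R3) is a closed condition. So it
suffices to satisfy finitely many instances. Choose the diagram in
Subsection~\ref{vars} large enough to contain all the embeddings used below for
these instances.

Choose paths $\gamma_l$ and $\gamma'_l$ joining the two objects of $\Pi_{L_l}$,
directed so that
$$
\lambda(a,b)=(P_1^{a_1}\gamma_1)(Q_2^{b_2}\gamma'_2)(P_3^{a_3}\gamma_3)
(Q_1^{b_1}\gamma'_1)(P_2^{a_2}\gamma_2)(Q_3^{b_3}\gamma'_3)
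$$
is a loop at $(e_3,e_1)$. This loop can be formed in $\Pi_F$, in $\Pi_B$ or in
$\Pi_{M_l}$. Let $\lambda_B$ be the loop in $\Pi_B$ with all parameters equal
to $1$.

A class in $A^1(B)$ is determined by its restrictions to the six sides of the
hexagon. Dually, the loops in the six sides span the dual of $A^1(B)$. We may
therefore change the six paths by loops so that
\begin{equation}\label{null}
\text{every class in $A^1(B)$ vanishes on $\lambda_B$.}
\end{equation}
Now define
$$
\phi_l(a)=\rho(P_l^a\gamma_l),\qquad \psi_l(b)=\rho(Q_l^b\gamma_l')
$$
for the arguments occurring in the diagram. At all other arguments, give these
functions their value at $1$. By Lemma~\ref{groupoid}(iii), any path coming
from $\Pi_{L_l}$ is fixed by $v_l$. So Lemma~\ref{quat}(ii) gives
\begin{equation}\label{consts}
\xi(\psi_l(b))=n_{1l},\qquad
(\xi+\eta)(\rho(D_l\gamma_l))=n_{2l},\qquad
\eta(\phi_l(a))=n_{3l}.
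\end{equation}
This proves (R1).

Suppose that $\sum\alpha_l\beta_l=0$. By \eqref{edges}, the embedding
$m_{\alpha\beta}\colon B\to F$ carries $\lambda_B$ to
$\lambda(\partial\alpha,\partial\beta)$. All these embeddings induce the same
homomorphism $A^1(F)\to A^1(B)$. So the homomorphisms
$\rho\circ(m_{\alpha\beta})_*$, from the group of loops of $\Pi_B$ at
$(e_3,e_1)$ to $Q_8$, all agree modulo the centre. Any two of them therefore
differ by a continuous homomorphism to $\{\pm1\}$. By \eqref{null}, they all
take the same value on $\lambda_B$, and this value is central. This proves
(R2).

Finally, let $a\in(k^*)^3$ and $b=-a^{-1}$. Fix $l$, and put
$$
(\alpha_i,\alpha_j,\alpha_l)=(a_l,1,1),\qquad
(\beta_i,\beta_j,\beta_l)=(b_l,1,1).
$$
Then $m_{\alpha\beta}$ embeds $B$ in $M_l$. It carries $\lambda_B$ to a loop
$\lambda(a',b')$ with $a'_l=a_l$ and $b'_l=b_l$. Let $\zeta\in A^1(M_l)$ be the
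pull-back of the generator of $A^1(L_l)$. By \eqref{null}, it vanishes on this
loop.

As a chain modulo $2$, the loop $\lambda(a',b')$ is the sum of two
quadrilaterals,
\begin{align*}
\sigma&=P_l^{a_l}\gamma_l+Q_i^{b'_i}\gamma'_i+Q_j^{b'_j}\gamma'_j+D_l\gamma_l,\\
\sigma'&=Q_l^{b_l}\gamma'_l+P_i^{a'_i}\gamma_i+P_j^{a'_j}\gamma_j+D_l\gamma_l .
\end{align*}
They come from loops in $\Pi_{S_l}$ and $\Pi_{S'_l}$ respectively. The class
$\zeta$ restricts to $\xi$ on $S_l$ and to $\eta$ on $S'_l$. Hence
$\xi(\sigma)+\eta(\sigma')=0$. We may evaluate this equation in $\Pi_F$. By
\eqref{consts}, it reads
$$
\xi(\phi_l(a_l))+\eta(\psi_l(b_l))
=n_{2l}+n_{1i}+n_{1j}+n_{3i}+n_{3j}.
$$
When we sum over $l$, the last four terms cancel in pairs. Using \eqref{consts}
once more, and then Lemma~\ref{quat}(iii), we obtain
$$
(\xi+\eta)\big(\Lambda(a,b)\big)
=\sum_l\big(\xi(\phi_l(a_l))+\eta(\psi_l(b_l))+n_{3l}+n_{1l}\big)
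=\sum_{r,l}n_{rl}=1 .
$$
This proves (R3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orderings}\label{Sord}

\begin{Proposition}\label{order}
If there are functions $\phi_l,\psi_l\colon k^*\to Q_8$ and a sign
$\varepsilon$ satisfying {\rm (R1)}, {\rm (R2)} and {\rm (R3)}, then $k$ is
formally real.
\end{Proposition}

\begin{proof}
{\it The sign character.} Put
$$
\chi_l(a)=\xi(\phi_l(a))+\xi(\phi_l(1)),\qquad
\chi'_l(b)=\eta(\psi_l(b))+\eta(\psi_l(1)).
$$
By (R1), $\xi(\Lambda(a,b))$ equals $\sum\chi_l(a_l)$ plus a constant. Every
triple $a$ with $a_1a_2a_3=1$ has the form $\partial\alpha$, and for every
$\alpha$ there is $\beta\in(k^*)^3$ with $\sum\alpha_l\beta_l=0$. So (R2) shows
that the constant is zero, and that
$$
\chi_1(a_1)+\chi_2(a_2)+\chi_3(a_3)=0\qquad\text{whenever }a_1a_2a_3=1 .
$$
Setting one argument equal to $1$ shows that the three functions $\chi_l$
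coincide and are invariant under inversion. The equation then says that their
common value $\chi\colon k^*\to\bbz_2$ is a homomorphism. In the same way, the
$\chi_l'$ are all equal to a homomorphism $\chi'$. Thus
$$
\xi(\Lambda(a,b))=\chi(a_1a_2a_3),\qquad\eta(\Lambda(a,b))=\chi'(b_1b_2b_3).
$$
Now (R3) says that $\chi(c)+\chi'(-c^{-1})=1$ for all $c\in k^*$. Hence
\begin{equation}\label{minus}
\chi'=\chi\qquad\text{and}\qquad\chi(-1)=1 .
\end{equation}

\smallskip
{\it The quadratic relation.} By (R1) and the definition of $\chi$, we have
$$
\phi_l(a)=\pm\,\phi_l(1)\,u_3^{\chi(a)},\qquad
\psi_l(b)=\pm\,\psi_l(1)\,u_1^{\chi(b)},
$$
where the signs depend only on $(l,a)$ and on $(l,b)$ respectively. Write
$\bar a_l=\chi((\partial\alpha)_l)$ and $\bar b_l=\chi((\partial\beta)_l)$, so
that $\sum\bar a_l=\sum\bar b_l=0$.

In the word $\Lambda(\partial\alpha,\partial\beta)$, move the constants
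$\phi_l(1)$ and $\psi_l(1)$ to the left, and then move the powers of $u_3$ to
the left of the powers of $u_1$. The collected powers of $u_3$ and of $u_1$ are
central. Every sign which arises depends on $\alpha$ alone or on $\beta$ alone,
except for the signs from exchanging $u_1$ with $u_3$. These contribute $-1$ to
the power
$$
\bar b_2\bar a_3+\bar b_2\bar a_2+\bar b_1\bar a_2
=\bar a_1\bar b_2+\bar a_2\bar b_1 .
$$

For $x\in(k^*)^3$, let $\Delta(x)\in\bbz_2$ be $0$ if
$\chi(x_1)=\chi(x_2)=\chi(x_3)$, and $1$ otherwise. Then
$\Delta(\alpha)=\bar a_1^2+\bar a_1\bar a_2+\bar a_2^2$, and so
$$
\bar a_1\bar b_2+\bar a_2\bar b_1
=\Delta(\alpha\beta)+\Delta(\alpha)+\Delta(\beta).
$$
Let $\calx=\{x\in(k^*)^3\mid x_1+x_2+x_3=0\}$. By (R2), there are functions
$f,g\colon(k^*)^3\to\bbz_2$ such that
\begin{equation}\label{split}
\Delta(\alpha\beta)=f(\alpha)+g(\beta)\qquad
\text{whenever }\alpha\beta\in\calx .
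\end{equation}

\smallskip
{\it Eliminating $f$ and $g$.} Let $x,x'\in\calx$ and $s\in(k^*)^3$. Apply
\eqref{split} with $\beta=x'/s$, first to $\alpha=s$ and then to
$\alpha=sx/x'$. Adding the two equations gives
\begin{equation}\label{shift}
f(s\,x/x')=f(s)+\Delta(x)+\Delta(x').
\end{equation}
Let $\theta$ be the cyclic shift of the coordinates. Both $\calx$ and $\Delta$
are invariant under $\theta$ and under multiplication by scalars. With
$c=x_1x_2x_3/(x'_1x'_2x'_3)$, we have
$$
\frac{x}{x'}\cdot\frac{\theta x}{\theta x'}\cdot
\frac{\theta^2x}{c\,\theta^2x'}=(1,1,1).
$$
So three applications of \eqref{shift} give $3\Delta(x)+3\Delta(x')=0$. Hence
$\Delta$ is constant on $\calx$. Its value is $\Delta(1,-4,3)=1$, since
$\chi(1)=0$ and, by \eqref{minus}, $\chi(-4)=1$.

\smallskip
{\it The ordering.} Let $k^+=\ker\chi$. By \eqref{minus}, $k^*$ is the disjoint
union of the subgroup $k^+$ and of $-k^+$. Let $a,b\in k^+$. Then $a+b\ne0$, so
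$(a,b,-a-b)\in\calx$. As $\Delta=1$ on $\calx$, we get $\chi(-a-b)=1$, that is,
$a+b\in k^+$. So $k^+$ is the set of positive elements of an ordering of $k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Split varieties and Hamiltonian manifolds}\label{Smain}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i), and let $X$ be a split variety over $k$. The variety, the action
and the fixed points are defined over a finitely generated subfield $k_0$,
which is formally real.

The field $k_0$ embeds in $\bbr$. Indeed, it is the function field of an
integral $\bbq$-variety. This variety has a smooth point over a real closed
field, hence a smooth real point by Tarski's principle. Near that point, the
real locus is a manifold of full dimension, so it is not covered by the
countably many proper $\bbq$-subvarieties. A real point outside them gives the
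embedding.

Extend the embedding to an automorphism $\sigma$ of $\bbc$. Then $X^\sigma$ is
the complexification of a split variety over $\bbr$. Take an equivariant real
projective embedding, with coordinates which are eigenvectors, and restrict the
Fubini--Study form. The compact torus then acts in a Hamiltonian way, and
complex conjugation is a compatible anti-symplectic involution. It fixes each
of the finitely many fixed points of the torus. By \cite[Theorem 8.3]{HHP},
$X^\sigma(\bbc)$ is a conjugation space. Its cohomology ring is that of
$X(\bbc)$, by the comparison with \'etale cohomology. This proves (ii).

The real locus of a conjugation space is a half of it
\cite[Theorem 3.3]{HHP}, so (ii) implies (iii).

Condition (iii) implies (H), and (H) implies (i) by Propositions~\ref{hexagon}
and~\ref{order}. Since (H) concerns only varieties whose cohomology is
generated in degree $2$, the last assertion of the theorem follows as well.
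\end{proof}

\subsection{Consequences and remarks}

\begin{Corollary}\label{corham}
There is a compact K\"ahler manifold $M$, with a holomorphic Hamiltonian circle
action with isolated fixed points, such that $H^{2*}(M)$ is not isomorphic to
$H^*(Y)$ for any space $Y$. In particular, no space with the cohomology ring of
$M$ admits a conjugation. One can take for $M$ a projective variety defined
over any prescribed totally imaginary number field.
\end{Corollary}

\begin{proof}
A totally imaginary number field has no ordering. Apply Theorem~\ref{main}, and
restrict the action to a circle having the same fixed points as the torus.
\end{proof}

The ring $A(M)$ is a finite unstable algebra, generated in degree one, which
satisfies Poincar\'e duality. It is not the cohomology of a space, although its
double is the cohomology of a closed manifold. This is the reverse of the
behaviour of the Cayley plane.

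\begin{Corollary}\label{corchow}
A field $k$ of characteristic zero is formally real if and only if, for every
split variety $X$ over $k$, the graded ring $CH^*(X)/2$ is the cohomology ring
of a space.
\end{Corollary}

\begin{proof}
A split variety has a decomposition into affine cells over its ground field
\cite{Bi,He}. So its Chow ring does not change under field extension, and over
a subfield of $\bbc$ we have $CH^*(X)/2=A(X)$. Each split variety comes from a
finitely generated subfield of $k$, and such a subfield embeds in $\bbc$.
Moreover, $k$ is formally real if and only if all its finitely generated
subfields are. Now apply Theorem~\ref{main} to these subfields.
\end{proof}

\begin{Remark}
For $k\subset\bbr$, one may take the real loci as halves in
Section~\ref{Sflag}. Then $Q_8$ is the fundamental group of $F(\bbr)$, and
$\gamma_l$ and $\gamma'_l$ can be taken to be the positive arcs. The loop
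$\lambda_B$ bounds the positive part of $B(\bbr)$, and $\chi$ is the usual
sign.
\end{Remark}

\begin{Remark}
Theorem~\ref{main} concerns all the split varieties over a field at once. It
does not say that an individual variety with a half has a real form. Also, the
proof gives no bound on the dimension of $M$ in Corollary~\ref{corham}. It
constructs a sequence of iterated blow-ups, indexed by $N$, and shows that
infinitely many of them have no half.
\end{Remark}

\end{document}
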